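\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hawking radiation of massive scalar particles from accelerating and rotating black holes: the complete tunneling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semiclassical emission of massive charged scalars by accelerating and rotating black holes is calculated with the barrier between the two horizons included, although the Klein-Gordon equation does not separate. We prove an exponential upper bound on the emission for arbitrary spin and charges. For modes along the axis of a hole with $a^2\le\alpha r_+^3$ we prove that this bound gives the exact exponent. Both results hold outside a set of particle masses of vanishing measure. For neutral particles of any positive mass and non-rotating holes we also find the exponent of the total rate. For an uncharged hole it is elementary, and it shows that acceleration enhances the emission exponentially even though it lowers the Hawking temperature.
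\end{abstract}

\section{Introduction}

The tunneling picture associates a Boltzmann factor with each horizon of a black hole. For accelerating and rotating holes these factors have been computed for Dirac particles \cite{GS,RS}, for spin $3/2$ \cite{LSY}, and, by Gillani, Rehman and Saifullah \cite{GRS}, for massive charged scalars. Moretti and Pinamonti \cite{MP} derived the local thermal factor rigorously for Killing horizons. Such a factor is not yet an emission rate, because the particle must still cross the region between the horizons. In the WKB limit this crossing contributes to the exponent at the same order, $1/\hbar$.

Propagation through that region has been studied for massless fields, whose equations separate \cite{BCG,Ko,DMK}. Most recently Silva \cite{Si} obtained their greybody factors in several limits of the C-metric. A mass term destroys the separation of variables, and to our knowledge the emission exponent of massive particles has not been determined on these backgrounds. Instanton methods for non-separable barriers \cite{Mi,Cr} suggest what to expect, but they do not provide bounds.

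Here we prove such bounds. The emission in each mode is at most $e^{-(B+2D+o(1))/\hbar}$, where $B$ is built from the exponents of \cite{GRS} and $D$ is an explicit barrier integral. For modes along the axis, when $a^2\le\alpha r_+^3$, this is an equality (Theorem 1). For neutral particles and $a=0$ we go on to sum over all modes and energies (Theorem 2). In particular, an uncharged hole of mass $M$ and acceleration $\alpha$ emits scalars of mass $m$ at the total rate $e^{-(S+o(1))/\hbar}$, where
\begin{equation}
S=\frac{8\pi Mm}{(1+2\alpha M)\left(\sqrt{1+2\alpha M}+2\sqrt{\alpha M}\right)} . \label{Svac}
\end{equation}
The upper bounds use Agmon's weighted estimates \cite{Ag} and a resolvent bound of the type due to Naboko (see \cite{AENSS}). For the lower bounds we construct a Gaussian beam \cite{Ra} at complex mass, where there are no turning points. We then return to real mass by subharmonicity, in the spirit of the Thouless formula \cite{CS}.

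Section 2 fixes the background. Section 3 defines the emission number and bounds it from above, and Section 4 supplies the matching lower bound. The total rate is found in Section 5. Section 6 states what remains open.

\section{Accelerating and rotating black holes and their horizons}

With $c=\cos\theta$, the metric and vector potential are \cite{GP}
\begin{align}
ds^2&=\frac1{\Omega^2}\Big[-\frac{Q}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{Q}dr^2+\frac{\rho^2}{P}d\theta^2
+\frac{P\sin^2\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2\Big], \label{metric}\\
A&=-\rho^{-2}\big[er(dt-a\sin^2\theta\,d\phi)+gc\,(a\,dt-(r^2+a^2)d\phi)\big], \nonumber
\end{align}
where
\begin{gather*}
\Omega=1-\alpha rc,\qquad \rho^2=r^2+a^2c^2,\qquad r_\pm=M\pm\sqrt{M^2-a^2-e^2-g^2},\\
Q=(r-r_+)(r-r_-)(1-\alpha^2r^2),\qquad P=(1-\alpha r_+c)(1-\alpha r_-c).
\end{gather*}
Here $a$ is the rotation parameter and $e,g$ are the electric and magnetic charges. We assume $0\le r_-<r_+<r_\alpha=1/\alpha<\infty$ and work in $r_+<r<r_\alpha$. The period of $\phi$ is arbitrary. The half-axis $c=-1$ is a segment of finite length joining the two horizons.

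The inverse temperatures are
\[
\beta_+=\frac{2\pi(r_+^2+a^2)}{(r_+-M)(1-\alpha^2r_+^2)},\qquad
\beta_\alpha=\frac{2\pi(r_\alpha^2+a^2)}{\alpha(r_\alpha-r_+)(r_\alpha-r_-)} .
\]
For a particle of energy $E$, angular momentum $J$ and charge $q$ put
\[
k(r)=E-\frac{aJ+qer}{r^2+a^2},\qquad k_+=k(r_+),\qquad k_\alpha=k(r_\alpha).
\]
The tunneling probabilities found in \cite{GRS} are
\begin{equation}
\Gamma_+=e^{-\beta_+k_+/\hbar},\qquad \Gamma_\alpha=e^{-\beta_\alpha k_\alpha/\hbar}. \label{Gam}
\end{equation}
We study the same limit, $\hbar\to0$ with the hole, $m>0$, $q$ and $E$ fixed and $J\to J_0$. We assume $k_+k_\alpha\ne0$ at $J=J_0$. Modes with $k_+k_\alpha<0$ are superradiant.

\section{Tunneling of massive scalar particles}

The scalar curvature of (\ref{metric}) vanishes. The equation $[(\hbar\nabla-iqA)^2-m^2]\Phi=0$ is therefore conformally invariant apart from its mass term. The metric in square brackets has scalar curvature $-(Q_{rr}+G_{cc})/\rho^2$, where $G=(1-c^2)P$. Substituting
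\[
\Phi=\Omega\,(r^2+a^2)^{-1/2}e^{i(J\phi-Et)/\hbar}\,\psi(x,c),\qquad dx=(r^2+a^2)\,dr/Q,
\]
and writing $z=m^2$ and a prime for $\partial_x$, we obtain
\begin{equation}
-\hbar^2\psi''+W\psi=0,\qquad W=F\,(\cA+z\mu+\hbar^2v)-k^2, \label{KG}
\end{equation}
with
\[
F=\frac{Q}{(r^2+a^2)^2},\quad \mu=\frac{\rho^2}{\Omega^2},\quad
\cA=-\hbar^2\partial_cG\partial_c+\frac{L^2}{G},\quad L=J-qgc-aE(1-c^2).
\]
The function $v=\sqrt{r^2+a^2}\,\partial_r[rQ(r^2+a^2)^{-3/2}]-(Q_{rr}+G_{cc})/6$ is smooth up to both horizons and axes. The operator $\cA\ge0$ is taken with regular (Friedrichs) behaviour on the axes. It is $\mu$ that prevents separation.

For functions of $c$, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(-1,1)$. Positive constants independent of $\hbar$ are denoted by $C$, $c_0$ and $\delta$.

\paragraph{The emission number.}
We match to free waves at stretched horizons $x_1$ (near $r_+$) and $x_2$ (near $r_\alpha$). With $p_i=i|k(x_i)|$, the conditions
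\begin{equation}
-\hbar\psi'+p_1\psi=2p_1^{1/2}f\ \text{ at }x_1,\qquad \hbar\psi'+p_2\psi=0\ \text{ at }x_2 \label{bc}
\end{equation}
describe a flux-normalized incident wave $f(c)$. We write $\psi=\cP f$ and define the transmission operator by $\cT f=p_2^{1/2}\psi(x_2)$. Equation (\ref{KG}) is real, so the common sign of the $p_i$ is immaterial.

As $\hbar\to0$ we let $x_1\to-\infty$ and $x_2\to\infty$ at arbitrary rates. No constant below depends on $x_1$ or $x_2$. The results therefore also hold for any limit obtained by removing the stretched horizons first.

If $k_+k_\alpha>0$, the greybody factor summed over polar channels is $\mathcal G=\tau$, where $\tau=\Tr\cT^\dagger\cT$. If $k_+k_\alpha<0$, the incident and reflected waves at $x_1$ exchange roles. The reflected flux in (\ref{bc}) is $\|f\|^2-\|\cT f\|^2$, so in that case $\mathcal G=-\Tr[\cT^\dagger\cT(1-\cT^\dagger\cT)^{-1}]$. Our physical input is the standard formula for the state in which each past horizon radiates at its own temperature \cite{Ha,Un,GH}. The net flux of particles from the hole is $N\,dE/2\pi\hbar$, with
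\begin{equation}
N=\mathcal G\,(n_+-n_\alpha),\qquad n_+=\frac{\Gamma_+}{1-\Gamma_+},\qquad n_\alpha=\frac{\Gamma_\alpha}{1-\Gamma_\alpha}. \label{N}
\end{equation}

The weak form of (\ref{KG}) and (\ref{bc}) is
\begin{equation}
\mathfrak a(u,\psi)\equiv\int\big(\hbar^2\langle u',\psi'\rangle+\langle u,W\psi\rangle\big)dx+\hbar\sum_ip_i\langle u,\psi\rangle(x_i)
=2\hbar p_1^{1/2}\langle u(x_1),f\rangle . \label{weak}
\end{equation}
The form $\mathfrak a$ defines an operator $H+z$ in $\mathcal H=L^2(F\mu\,dx\,dc)$, with compact resolvent and $\im H\ge0$. For real $z$, the imaginary part of $\mathfrak a(\psi,\psi)$ shows that a null vector has zero Cauchy data at $x_i$, so it vanishes by Holmgren's theorem. Hence $R(z)=(H+z)^{-1}$ and $\cT(z)$ are analytic for $\im z\ge0$. The imaginary part of (\ref{weak}) with $u=\psi$ gives
\begin{equation}
\|\cT(z)\|\le1\qquad(\im z\ge0). \label{contr}
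\end{equation}

With $k$ and $L$ evaluated at $J_0$, define
\begin{equation}
w=F\inf_{|c|<1}\Big(\frac{L^2}{G}+z\mu\Big)-k^2,\qquad D=\int_{-\infty}^{\infty}[w]_+^{1/2}\,dx, \label{D}
\end{equation}
where $[w]_+=\max(w,0)$. Then $W\ge w-o(1)$ uniformly on compact sets. To see this, replace $G$ by $G+\epsilon$ in $L^2/G$, let $J\to J_0$, and then let $\epsilon\to0$ using Dini's theorem.

We say that a statement holds \emph{for most masses} if, in each compact interval of $z>0$, it fails on a set whose Lebesgue measure tends to zero with $\hbar$. We now show that $\tau\le e^{-2(D-o(1))/\hbar}$ for most masses.

\paragraph{Two local estimates.}
For a real Lipschitz function $\chi(x)$ of compact support, integration by parts gives
\begin{equation}
\int\big(\|\hbar(\chi u)'\|^2+\chi^2\langle u,Wu\rangle-\hbar^2\chi'^2\|u\|^2\big)dx=\re\int\chi^2\langle u,-\hbar^2u''+Wu\rangle\,dx. \label{agmon}
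\end{equation}
Put $Y(\Delta)=\int_\Delta\|\psi\|^2dx$. By (\ref{agmon}), for a solution of (\ref{KG}) the integral of
\begin{equation}
d(x)=\|\hbar\psi'\|^2+\langle\psi,(1+\cA)\psi\rangle \label{data}
\end{equation}
over the middle third of a fixed interval $\Delta$ is at most $CY(\Delta)$. The flux $|\im\langle\psi,\hbar\psi'\rangle|=\|\cT f\|^2$ is independent of $x$, so
\begin{equation}
\|\cT f\|^2\le CY(\Delta). \label{flux}
\end{equation}

Next let $\Sigma$ be a compact interval in the interior of another one, $\Sigma'$, and let $1_\Sigma$ denote restriction to $\Sigma$. Any linear map $X$ into functions regular on the axes obeys the Hilbert-Schmidt bound
\begin{equation}
\|1_\Sigma X\|_{\HS}\le C\hbar^{-2}\big(\|1_{\Sigma'}X\|+\|1_{\Sigma'}(-\hbar^2\partial_x^2+F\cA)X\|\big). \label{HS}
\end{equation}
Indeed, $H_0=-F^{-1}\partial_x^2+\hbar^{-2}\cA$ with Dirichlet conditions at the ends of $\Sigma'$ is separable. By comparison with Legendre's operator its eigenvalues are at least $c_0(n^2+l^2)$, with $n\ge1$ and $l\ge0$. Thus $\|H_0^{-1}\|_{\HS}\le C$. Take a cutoff $\chi$ equal to 1 on $\Sigma$, write $\chi X=H_0^{-1}(H_0\chi X)$, and bound the commutator $[H_0,\chi]X$ by (\ref{agmon}). This gives (\ref{HS}).

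\paragraph{Resonant masses are rare.}
Let $R_0=R(i)$, so that $\|R_0\|\le1$. Let $X=(1_\Sigma R_0,1_\Sigma R_0^\dagger)$ map $\mathcal H$ to $\mathcal H\oplus\mathcal H$. By (\ref{HS}), $\|X\|_{\HS}^2\le C\hbar^{-4}$. The trace class operator $K(z)=i\hbar^5XR(z)X^\dagger$ has $\re K\ge0$ for $\im z\ge0$, so
\[
|\det(1+K)|^2\ge\det(1+K^\dagger K)\ge1+\|K\|_{\HS}^2 .
\]
Thus $\log|\det(1+K)|$ is a non-negative harmonic function. On the imaginary axis it is at most $\hbar^5\|X\|^2_{\HS}/|z|$. Poisson's inequality at $z\to i\infty$ then yields
\[
\int_{-\infty}^\infty\log(1+\|K\|^2_{\HS})\,dz\le2\pi\hbar^5\|X\|^2_{\HS}\le C\hbar .
\]
Hence $\|K\|\le1$ outside a set of measure $O(\hbar)$. Since $R=R_0+(i-z)R_0^2+(i-z)^2R_0RR_0$, for each fixed $\Sigma$ and most masses
\begin{equation}
\|1_\Sigma R(z)1_\Sigma\|\le C\hbar^{-5}. \label{res}
\end{equation}

This also controls $\cP$. Let $u=R^\dagger\varphi$ with $\varphi$ supported in $\Sigma'$. Then (\ref{weak}) gives $(\varphi,\cP f)_{\mathcal H}=2\hbar p_1^{1/2}\langle u(x_1),f\rangle$. The imaginary part of $\mathfrak a(u,u)$ gives $\hbar|p_1|\,\|u(x_1)\|^2\le|(\varphi,u)_{\mathcal H}|$. Together these show $\|1_{\Sigma'}\cP\|^2\le4\hbar\|1_{\Sigma'}R1_{\Sigma'}\|$. By (\ref{HS}), for most masses,
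\begin{equation}
\|1_\Sigma\cP\|^2_{\HS}\le C\hbar^{-8}. \label{PHS}
\end{equation}

\paragraph{Decay through the barriers.}
Fix $\gamma>0$. Choose finitely many disjoint compact intervals $[\xi_i,\eta_i]$, ordered from left to right, on which $w>0$. Let $\Sigma$ contain them. We can choose the intervals and a small $\epsilon>0$ so that
\[
\sum_i\lambda_i>D-\gamma,\qquad \lambda_i=(1-\epsilon)\int_{\xi_i+\epsilon}^{\eta_i-5\epsilon}\sqrt w\,dx .
\]
The same choice serves for nearby $z$, so finitely many choices cover a compact range of masses. If $D=0$, no interval is needed.

On $[\xi_i,\eta_i]$ define a continuous weight $\lambda$ as follows. It vanishes up to $\xi_i+\epsilon$ and then rises with slope $(1-\epsilon)\sqrt w$. It equals $\lambda_i$ on $\Delta_i=[\eta_i-5\epsilon,\eta_i-2\epsilon]$, and afterwards falls with slope $-(1-\epsilon)\sqrt w$. Use (\ref{agmon}) with $\chi=\chi_0e^{\lambda/\hbar}$, where $\chi_0$ is supported in $[\xi_i,\eta_i]$ and equals 1 on $[\xi_i+\epsilon,\eta_i-\epsilon]$. Since $W-\lambda'^2\ge c_0$, we get
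\begin{equation}
Y(\Delta_i)\le Ce^{-2\lambda_i/\hbar}\,Y([\xi_i,\xi_i+\epsilon])+Ce^{-\delta/\hbar}\,Y([\eta_i-\epsilon,\eta_i]). \label{decay}
\end{equation}

Now let $\chi$ rise from 0 to 1 in the middle third of $\Delta_i$. Then $\chi\psi$ satisfies (\ref{bc}) with $f=0$, and it satisfies (\ref{KG}) with a source of squared norm at most $CY(\Delta_i)$. By (\ref{res}),
\begin{equation}
Y(\Sigma\cap[\eta_i-\epsilon,\infty))\le C\hbar^{-10}\,Y(\Delta_i). \label{noamp}
\end{equation}
This allows the last term of (\ref{decay}) to be absorbed on the left. It also bounds $Y([\xi_{i+1},\xi_{i+1}+\epsilon])$ in terms of $Y(\Delta_i)$. We iterate, apply (\ref{flux}) to the last $\Delta_i$, and sum over an orthonormal basis of $f$. The result is
\begin{equation}
\tau\le C\hbar^{-C}e^{-2(D-\gamma)/\hbar}\,\|1_\Sigma\cP\|_{\HS}^2 . \label{tau}
\end{equation}
By (\ref{PHS}), and since $\gamma$ is arbitrary, for every $\gamma>0$ and most masses
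\begin{equation}
\|\cT\|^2\le\tau\le e^{-2(D-\gamma)/\hbar}. \label{upper}
\end{equation}

\section{Charged scalar particles near the axis}

We now take $J=-qg+\hbar j$ with $j$ fixed. These are the modes that reach the axis $c=-1$ in the classical limit. Direct differentiation gives
\[
\partial_c\mu=2(a^2c+\alpha r^3)/\Omega^3 .
\]
Assume $a^2\le\alpha r_+^3$. Then $\mu\ge\mu_0\equiv\mu(r,-1)$, and the infimum in (\ref{D}) is $z\mu_0$. We can write
\[
W=w+F(\cB+\hbar^2v),\qquad w=zF\mu_0-k^2,\qquad \cB=\cA+z(\mu-\mu_0).
\]
Here we keep the $O(\hbar)$ part of $J$ in $k$. It affects no constant, and it changes $D$ by $o(1)$.

\paragraph{An energy estimate at complex mass.}
Fix $z$ with $\re z>0$ and $\im z>0$. Then $w\notin[0,\infty)$ on the closed interval $r_+\le r\le r_\alpha$, so $\zeta=i\sqrt{-w}$ is a smooth function of $r$ there. Since $\im w=F\mu_0\im z$,
\begin{equation}
\im\zeta\ge c_0,\qquad \re\zeta\ge c_0F,\qquad |\zeta'|\le CF,\qquad p_i-\zeta(x_i)\to0 . \label{zeta}
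\end{equation}
Both $z$ and $\zeta$ lie in the closed first quadrant, so $\re(\cB/\zeta)\ge0$.

Put $\psi=e^{-I/\hbar}u$ with $I(x)=\int_{x_1}^x\zeta\,dx$. Equation (\ref{KG}) becomes $\cL u=0$, where
\[
\cL u=-\hbar^2u''+2\hbar\zeta u'+\hbar\zeta'u+F(\cB+\hbar^2v)u .
\]
For any $u$ define $g_1=-\hbar u'+(p_1+\zeta)u$ at $x_1$ and $g_2=\hbar u'+(p_2-\zeta)u$ at $x_2$. The conditions (\ref{bc}) read $g_1=2p_1^{1/2}f$ and $g_2=0$.

Let $\sigma=\int F\,dx=\int dr/(r^2+a^2)$, which has a bounded range, and let $\omega=e^{-\Lambda\sigma}$. Integration by parts gives
\begin{align}
\re\int\frac\omega\zeta\langle u,\cL u\rangle\,dx
={}&\hbar\sum_i\omega\re\frac{p_i\|u\|^2-\langle u,g_i\rangle}{\zeta}\Big|_{x_i}
+\hbar^2\re\int\Big[\frac\omega\zeta\|u'\|^2+\Big(\frac\omega\zeta\Big)'\langle u,u'\rangle\Big]dx\nonumber\\
&+\re\int\omega\Big[\hbar\Big(\Lambda F+\frac{\zeta'}\zeta\Big)\|u\|^2+\frac F\zeta\langle u,(\cB+\hbar^2v)u\rangle\Big]dx. \label{energy}
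\end{align}
Fix $\Lambda$ so that $\Lambda F+\re(\zeta'/\zeta)\ge2F$. We have $\re(1/\zeta)\ge c_0F$ and $|(\omega/\zeta)'|\le CF$. The terms with an explicit factor $\hbar^2$ are therefore at least $-C\hbar^2\int\|u\|^2d\sigma$. Also $p_i/\zeta(x_i)\to1$. For small $\hbar$ the Cauchy-Schwarz inequality now gives
\begin{equation}
\|u(x_2)\|^2\le C\Big(\|g_1\|^2+\|g_2\|^2+\hbar^{-2}\int\|F^{-1}\cL u\|^2d\sigma\Big). \label{stab}
\end{equation}
In particular $\|\cT\|\le Ce^{-\re I(x_2)/\hbar}$.

\paragraph{A beam along the axis.}
Put $s=1+c$. Then $G=G_1s+O(s^2)$ with $G_1>0$, and $L=\hbar j+\ell s+O(s^2)$ with $\ell=-qg-2aE$. Set $\nu=|j|/G_1$ and $U=\ell^2/G_1+z\,\partial_c\mu(r,-1)$, and note that $\re(U/\zeta)\ge0$. Consider
\[
u_0=\hbar^{-1/2}A_0(\sigma)\,(s/\hbar)^\nu e^{-b(\sigma)s/\hbar},
\]
cut off smoothly in $1/2\le s\le1$. Near $s=0$ the terms in $\hbar^2/s$ cancel, and
\[
\cB u_0=\Big[(U-G_1b^2)s+\hbar\big((1+2\nu)G_1b+2j\ell/G_1\big)+O\big((s+\hbar)^2\big)\Big]u_0 .
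\]
We therefore impose
\[
2\zeta b_\sigma=U-G_1b^2,\qquad 2\zeta\,\partial_\sigma A_0+\big(\zeta_\sigma+(1+2\nu)G_1b+2j\ell/G_1\big)A_0=0,
\]
with $b=A_0=1$ at $r_+$.

To solve the first equation put $b=b_2/b_1$, where $2\zeta\partial_\sigma b_1=G_1b_2$, $2\zeta\partial_\sigma b_2=Ub_1$, and $b_1=b_2=1$ at $r_+$. Then
\[
2\,\partial_\sigma\re(\bar b_1b_2)=G_1|b_2|^2\re(1/\zeta)+|b_1|^2\re(U/\zeta)\ge0 .
\]
So $b_1$ never vanishes. It follows that $b$ is smooth with $\re b\ge c_0$ up to $r_\alpha$, and that $A_0$ is smooth and nowhere zero. Consequently $c_0\le\|u_0\|\le C$ everywhere.

Each $\sigma$ derivative multiplies $u_0$ by $O(1+s/\hbar)$, and $u_0$ is concentrated where $s=O(\hbar)$. Hence $\|F^{-1}\cL u_0\|=O(\hbar^2)$. Also $g_2=o(1)$ and $g_1=2p_1u_0(x_1)+o(1)$ for $u_0$. Choose $f$ so that the exact solution $u$ has the same $g_1$ as $u_0$. Then $\|f\|\le C$, and (\ref{stab}) applied to $u-u_0$ gives $\|u(x_2)-u_0(x_2)\|\to0$. Thus
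\begin{equation}
c_0\le\|\cT(z)\|\,e^{\re I(x_2)/\hbar}\le C. \label{two}
\end{equation}

\paragraph{Return to real mass.}
The function $D(z)=\int_{-\infty}^\infty\re\zeta\,dx$, evaluated at $J_0$, is harmonic in the open first quadrant. It extends continuously to the positive axis, where it equals (\ref{D}). Moreover $\re I(x_2)\to D(z)$.

Take a closed upper half-disc whose diameter lies in $(0,\infty)$. On it,
\[
\varphi_\hbar(z)=\hbar\log\|\cT(z)\|+D(z)
\]
is subharmonic, and it is bounded above uniformly in $\hbar$ by (\ref{contr}). By (\ref{two}) it tends to zero at each non-real point. By (\ref{upper}) its positive part tends to zero in measure on the diameter.

Let $\varpi$ be harmonic measure on the boundary, seen from an interior point $z_0$. Bounded convergence gives $\int[\varphi_\hbar]_+d\varpi\to0$. The inequality $\varphi_\hbar(z_0)\le\int\varphi_\hbar\,d\varpi$ then gives
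\[
\int[-\varphi_\hbar]_+\,d\varpi\le\int[\varphi_\hbar]_+\,d\varpi-\varphi_\hbar(z_0)\longrightarrow0 .
\]
The measure $\varpi$ has a positive continuous density on the open diameter. Hence, for every $\gamma>0$ and most masses,
\begin{equation}
\tau\ge\|\cT\|^2\ge e^{-2(D+\gamma)/\hbar}. \label{lower}
\end{equation}

It remains to insert (\ref{upper}) and (\ref{lower}) in (\ref{N}). For a superradiant mode $k$ vanishes somewhere between the horizons. Then $D>0$, so $\|\cT\|\to0$ and $|\mathcal G|/\tau\to1$ for most masses. In that case $|n_+-n_\alpha|\to1$. In the other case the exponent of $n_+-n_\alpha$ is read off from (\ref{Gam}). We have proved the following.

\begin{theorem}
Let $k_+k_\alpha\neq0$. Put $B=\min(\beta_+|k_+|,\beta_\alpha|k_\alpha|)$ if $k_+k_\alpha>0$, and $B=0$ otherwise. Fix $\gamma>0$.

\textup{(i)} For every black hole of Section 2 and all $E$, $q$, $J_0$, with $D$ given by \textup{(\ref{D})}, the bound $|N|\le e^{-(B+2D-\gamma)/\hbar}$ holds for most masses.

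\textup{(ii)} Suppose also that $a^2\le\alpha r_+^3$, that $J=-qg+\hbar j$ with $j$ fixed, and that $\beta_+k_+\ne\beta_\alpha k_\alpha$. Then $|\hbar\log|N|+B+2D|\le\gamma$ for most masses, and
\begin{equation}
D=\int_{r_+}^{r_\alpha}\left[\frac{m^2(r^2+a^2)\,Q}{(1+\alpha r)^2}-\big(E(r^2+a^2)+aqg-qer\big)^2\right]_+^{1/2}\frac{dr}{Q}. \label{Daxis}
\end{equation}
\end{theorem}

Under the hypotheses of (ii), the probabilities (\ref{Gam}) give the correct emission exponent precisely when $D=0$. The charges are unrestricted, and the spin need not be small: an uncharged hole with $\alpha r_+=1/4$ may have $|a|$ up to $0.8M$.

\section{Total flux through the acceleration horizon}

Let $a=q=0$, with $e$ and $g$ arbitrary, and fix any $m>0$. The total rate is
\[
\mathcal N=\frac1{2\pi\hbar}\int_0^\infty\sum_JN\,dE .
\]
It vanishes if $\beta_+=\beta_\alpha$, the equilibrium studied by Yi \cite{Yi}. We assume $\beta_+\neq\beta_\alpha$ and put $\beta=\min(\beta_+,\beta_\alpha)$. A small set of resonant energies could dominate the integral, so we need a version of (\ref{noamp}) that has no exceptions.

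We treat all $J$ together, taking $\psi$ with values in the direct sum of the angular spaces. The eigenvalues of $H_0$ are now at least $c_0(n^2+l^2+j^2)$, where $j=J/\hbar$ runs over a fixed lattice. So (\ref{HS}) still holds.

\paragraph{Shape of the barrier.}
Put $y=1/r$. Then $\partial_x=-F\partial_y$ and
\begin{gather*}
F=(y^2-\alpha^2)(1-r_+y)(1-r_-y),\qquad W=F(\cA+\hbar^2v)+m^2V^2-E^2,\\
V=\frac{h}{y-\alpha c},\qquad h=\sqrt F .
\end{gather*}
On the axis $V$ equals $V_0=h/(y+\alpha)$. Thus $w=m^2V_0^2-E^2$, and we write $D=D(E)$.

Let $\Theta=-h^3h_{yy}=(F_y^2-2FF_{yy})/4$. At the two horizons it equals $\kappa_\alpha^2$ and $\kappa_+^2$, where $\kappa_\alpha=2\pi/\beta_\alpha$ and $\kappa_+=2\pi/\beta_+$. Its derivative is
\begin{equation}
\Theta_y=-\tfrac12FF_{yyy}=3F\,(r_++r_--4r_+r_-y). \label{Theta}
\end{equation}
So $\Theta$ has no interior minimum and is positive, which means that $h$ is strictly concave. It follows that $V_0$ has a single critical point $x_*$. This is a maximum, with value $V_*=h_y(x_*)$, and $h_y\ge V_*$ for $x\ge x_*$.

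Fix $0<V_1<V_2<V_*$. Differentiation gives $-V'/V=h(h_y-V)$ and $FV_c^2=\alpha^2V^4$. For $x\ge x_*$ we have $hh_y=F_y/2\ge c_0$ and $hV\le F/(y-\alpha)\le C$. Therefore, for $x\ge x_*$,
\begin{equation}
F'\le0,\qquad F\le CV^2,\qquad |V'|\le CV,\qquad -V'\ge c_0V\ \text{ where }V\le V_2 . \label{shape}
\end{equation}

\paragraph{No trapping beyond the barrier.}
Let $0<E\le mV_1$ and $x_0\ge x_*$. The quantity $\mathcal E=\|\hbar\psi'\|^2-\langle\psi,W\psi\rangle$ satisfies $\mathcal E'=-\langle\psi,W'\psi\rangle$. For small $\hbar$ we have $W+E^2\ge c_0F$. The boundary condition and conservation of flux then give
\[
\mathcal E(x_2)\le2E^2\|\psi(x_2)\|^2=2E\,|\im\langle\psi,\hbar\psi'\rangle|\le Cd(x_0),
\]
with $d$ as in (\ref{data}). For $x_0$ in a fixed compact set we also have $|\mathcal E(x_0)|\le Cd(x_0)$. Integrating $\mathcal E'$ over $x_0\le x\le x_2$, and using (\ref{shape}) and $(Fv)'=O(F)$, we obtain
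\begin{equation}
\iint V^2|\psi|^2\le Cd(x_0)+C\iint_{V\ge V_2}V^2|\psi|^2 . \label{vir}
\end{equation}

Let $\chi=\chi(V)$ be smooth, equal to 0 for $V\le(V_1+V_2)/2$ and to 1 for $V\ge V_2$. Multiply (\ref{KG}) by $\chi^2\bar\psi$, integrate over the same region, and take the real part. The boundary term at $x_2$ is imaginary and drops out. This leaves
\[
c_0\iint\chi^2V^2|\psi|^2\le Cd(x_0)+\hbar^2\iint(\chi'^2+FG\chi_c^2)|\psi|^2\le Cd(x_0)+C\hbar^2\iint V^2|\psi|^2 .
\]
The last step uses $FV_c^2=\alpha^2V^4$ and the fact that $V\le V_2$ wherever $\chi$ varies. Together with (\ref{vir}) this gives $\iint V^2|\psi|^2\le Cd(x_0)$ for small $\hbar$.

In the barrier argument of Section 3 take a single interval, with $\Delta_1$ to the right of $x_*$. Averaging over $x_0$ in the middle third of $\Delta_1$ proves (\ref{noamp}) without using (\ref{res}). The constants are uniform as $E\to0$, so (\ref{tau}) holds uniformly for $0<E\le mV_1$.

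Choose $V_1$ so that $D(mV_1)<\gamma$. For $E\ge mV_1$ we use only (\ref{flux}), whose constant is $O(1+E)$ by (\ref{agmon}). Thus, with one fixed $\Sigma$,
\begin{equation}
\tau(E)\le C\hbar^{-C}(1+E)\,e^{-2(D(E)-\gamma)/\hbar}\,\|1_\Sigma\cP\|^2_{\HS}\qquad\text{for all }E>0. \label{tauE}
\end{equation}

\paragraph{Upper bound on the rate.}
Let $\mathbf H$ be the self-adjoint operator on the whole line that equals $-\hbar^2\partial_x^2+W+E^2$ on $[x_1,x_2]$ and $-\hbar^2\partial_x^2$ outside. It does not depend on $E$, and $\mathbf H\ge c_01_{\Sigma'}$. The functions $(E/2\pi\hbar)^{1/2}\cP f$, continued by free waves, are scattering states of $\mathbf H$ normalized to $\delta(E-E')$.

Let $X$ be $\mathbf H^{-1/2}$ times the spectral projection of $\mathbf H$ on $(0,E_0^2]$. Then $\|1_{\Sigma'}X\|\le C$ and $\|\mathbf HX\|\le E_0$. Bessel's inequality and (\ref{HS}) give
\begin{equation}
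\int_0^{E_0}\|1_\Sigma\cP\|_{\HS}^2\,\frac{dE}E\le2\pi\hbar\,\|1_\Sigma X\|^2_{\HS}\le C\hbar^{-3}(1+E_0)^2 . \label{dos}
\end{equation}
We also have $|n_+-n_\alpha|\le(1+\hbar/\beta E)e^{-\beta E/\hbar}$. Define
\begin{equation}
S=\min_{0\le E\le mV_*}\big[\beta E+2D(E)\big]. \label{S}
\end{equation}
Since $D=0$ for $E\ge mV_*$, this is also the minimum over all $E\ge0$. Combining (\ref{tauE}) and (\ref{dos}), and summing over unit intervals of $E$, we find $|\mathcal N|\le C\hbar^{-C}e^{-(S-2\gamma)/\hbar}$.

\paragraph{Lower bound on the rate.}
We apply Section 4 with $j=0$ and $m$ fixed, now continuing in the energy. Take $\re E>0$, $\im E\le0$ and $p_1=p_2=iE$. Use (\ref{energy}) with $\omega=1$, with $\zeta$ replaced by the constant $iE$, and with $F(\cB+\hbar^2v)$ replaced by $W+E^2\ge0$. All the integrals on its right side are then non-negative. This gives uniqueness, hence analyticity in $E$, and the bound
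\[
\|\widetilde\cT\|\le1,\qquad \widetilde\cT=e^{iE(x_2-x_1)/\hbar}\,\cT .
\]
For $\im E<0$ we have $\im w>0$. So $\zeta=i\sqrt{-w}$ satisfies (\ref{zeta}), and also $\re(\cB/\zeta)\ge0$ and $\re(U/\zeta)\ge0$. These were the only properties used to prove (\ref{two}), which therefore holds again.

The harmonic function $D(E)=\re\int(\zeta-iE)\,dx$ extends the real barrier integral. The function $\hbar\log\|\widetilde\cT\|+D$ is subharmonic and uniformly bounded above on half-discs, and it tends to zero at non-real $E$. On the real axis its positive part tends to zero in measure, by (\ref{tauE}), (\ref{dos}) and Chebyshev's inequality. The half-disc argument thus proves (\ref{lower}) outside a set of energies of vanishing measure in each compact subinterval of $(0,\infty)$.

The integrand of $\mathcal N$ has a fixed sign. We may therefore keep only $J=0$ and a short interval of positive energies near a minimum point of (\ref{S}). This gives $\liminf\hbar\log|\mathcal N|\ge-S$.

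\paragraph{Evaluation of $S$.}
Suppose $e^2+g^2\le3M^2/4$, that is, $r_+\ge3r_-$. By (\ref{Theta}), $\Theta$ increases with $y$, so $\beta=\beta_+$ and $\Theta\le\kappa_+^2$. Differentiation gives $(1/V_0)''=\Theta/V_0$. Comparison with the equation $u''=\kappa_+^2u$ yields $V_0\ge V_*/\cosh\kappa_+(x-x_*)$. Hence, for $0\le E\le mV_*$,
\[
2D(E)\ge2\int\Big[\frac{m^2V_*^2}{\cosh^2\kappa_+x}-E^2\Big]_+^{1/2}dx=\beta_+(mV_*-E),
\]
with equality at $E=mV_*$. Therefore $S=\beta_+mV_*$.

For $e=g=0$ we have $\beta_+=8\pi M/(1-4\alpha^2M^2)$ and
\[
V_0^2=1+6\alpha M-2M(y+\alpha)-\frac{2\alpha(1+2\alpha M)}{y+\alpha}.
\]
Maximizing gives $V_*=\sqrt{1+2\alpha M}-2\sqrt{\alpha M}$, which is (\ref{Svac}).

Finally, consider a small, nearly extremal hole: let $\alpha r_+\to0$ with $\alpha\beta_+$ fixed. Put $Z=\sqrt{(y-\alpha)/(y+\alpha)}$ and $\Xi=\sqrt{(1-r_+y)(1-r_-y)}$. Then
\[
\alpha D=\int\Big[m^2-\frac{E^2}{Z^2\Xi^2}\Big]_+^{1/2}\frac{dZ}{\Xi}.
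\]
In the region $y\ge1/2r_+$ we have $dZ/dy=O(\alpha r_+^2)$. Since $r_+/(r_+-r_-)\sim\beta_+/4\pi r_+$, this region contributes $O(\alpha r_+|\log\alpha r_+|)$. Elsewhere $\Xi\ge1/2$, and $\Xi\to1$ at fixed $Z<1$. Hence
\[
\alpha D\to\sqrt{m^2-E^2}-E\arccos(E/m).
\]
The convergence is uniform on $0\le E\le m$ because $D$ is monotone in $E$. Also $\alpha\beta_\alpha\to2\pi$. The limiting minimum in (\ref{S}) lies at $E=m\cos(\alpha\beta_+/2)$ if $\alpha\beta_+\le\pi$, and at $E=0$ otherwise. We have proved the following.

\begin{theorem}
Let $a=q=0$ and $\beta_+\ne\beta_\alpha$. For every $m>0$,
\[
\lim_{\hbar\to0}\hbar\log|\mathcal N|=-S,
\]
with $S$ given by \textup{(\ref{S})} and \textup{(\ref{Daxis})}. If $e^2+g^2\le3M^2/4$, then $S=\beta_+mV_*$, which for $e=g=0$ is \textup{(\ref{Svac})}. If $\alpha r_+\to0$ with $\alpha\beta_+$ fixed, then
\[
\frac{\alpha S}{2m}\longrightarrow
\begin{cases}\sin(\alpha\beta_+/2),&\alpha\beta_+\le\pi,\\[2pt] 1,&\alpha\beta_+\ge\pi.\end{cases}
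\]
\end{theorem}

For an uncharged hole, (\ref{Gam}) at $E=m$ has the exponent $8\pi Mm(1+4\alpha^2M^2+\dots)$, which increases with $\alpha$. The true exponent (\ref{Svac}) is $8\pi Mm(1-2\sqrt{\alpha M}+\dots)$, and it decreases throughout $0<2\alpha M<1$. The effect of acceleration thus differs from the near-horizon estimate in both sign and order.

The square root is the analogue of the Schottky lowering of the work function of a metal in an electric field. The two regimes for cold holes correspond to thermal-field emission and cold field emission \cite{MG}; see \cite{Af} for crossovers of this kind. Here the change of regime occurs when the Hawking temperature is twice the Unruh temperature $\hbar\alpha/2\pi$.

\section{Conclusion}

The horizon probabilities (\ref{Gam}) fix the occupation numbers in (\ref{N}), but for massive particles they can overestimate the emission by an exponentially large factor. We have bounded the missing factor for all accelerating and rotating black holes with $r_-<r_+<r_\alpha$. We have found its exact exponent for charged particles along the axis when $a^2\le\alpha r_+^3$, and we have found the exponent of the total rate for neutral particles when $a=0$.

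For faster rotation, or for $J_0\ne-qg$, we have only the upper bound, since the best tunneling path need not follow the axis. Theorem 1 leaves out a set of masses of vanishing measure, which is why we have not integrated it over energies. We have treated a test field through the stationary formula (\ref{N}), with estimates uniform in the position of the stretched horizons. We have not considered prefactors, back-reaction, or growing modes of superradiant fields.

\begin{thebibliography}{99}
\bibitem{GS} U. A. Gillani and K. Saifullah, Phys. Lett. B \textbf{699} (2011) 15.
\bibitem{RS} M. Rehman and K. Saifullah, JCAP \textbf{03} (2011) 001.
\bibitem{LSY} H. Lin, K. Saifullah and S.-T. Yau, \emph{Accelerating black holes, spin-3/2 fields and C-metric}, arXiv:1404.7489.
\bibitem{GRS} U. A. Gillani, M. Rehman and K. Saifullah, \emph{Hawking radiation of scalar particles from accelerating and rotating black holes}, JCAP \textbf{06} (2011) 016.
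\bibitem{MP} V. Moretti and N. Pinamonti, Commun. Math. Phys. \textbf{309} (2012) 295, arXiv:1011.2994.
\bibitem{BCG} D. Bini, C. Cherubini and A. Geralico, J. Math. Phys. \textbf{49} (2008) 062502.
\bibitem{Ko} D. Kofro\v n, Phys. Rev. D \textbf{93} (2016) 104012.
\bibitem{DMK} K. Destounis, G. Mascher and K. D. Kokkotas, Phys. Rev. D \textbf{105} (2022) 124058, arXiv:2206.07794.
\bibitem{Si} F. Silva, \emph{Fields on accelerating and super accelerating black holes: stability, quasinormal modes, greybody factors and strong cosmic censorship}, arXiv:2610.28796.
\bibitem{Mi} W. H. Miller, J. Chem. Phys. \textbf{62} (1975) 1899.
\bibitem{Cr} S. C. Creagh, \emph{Semiclassical transmission across transition states}, arXiv:nlin/0506004.
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press (1982).
\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Invent. Math. \textbf{163} (2006) 343.
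\bibitem{Ra} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, MAA Stud. Math. \textbf{23} (1982) 206.
\bibitem{CS} W. Craig and B. Simon, Duke Math. J. \textbf{50} (1983) 551.
\bibitem{GP} J. B. Griffiths and J. Podolsk\'y, Class. Quantum Grav. \textbf{22} (2005) 3467; Int. J. Mod. Phys. D \textbf{15} (2006) 335.
\bibitem{Ha} S. W. Hawking, Commun. Math. Phys. \textbf{43} (1975) 199.
\bibitem{Un} W. G. Unruh, Phys. Rev. D \textbf{14} (1976) 870.
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D \textbf{15} (1977) 2738.
\bibitem{Yi} P. Yi, \emph{Quantum stability of accelerated black holes}, arXiv:hep-th/9505021.
\bibitem{MG} E. L. Murphy and R. H. Good, Phys. Rev. \textbf{102} (1956) 1464.
\bibitem{Af} I. Affleck, Phys. Rev. Lett. \textbf{46} (1981) 388.
\end{thebibliography}

\end{document}
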